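\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,graphicx,cite}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\MSb}{\overline{\mathrm{MS}}}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\rb}{\bar r}
\newcommand{\gh}{\hat g}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Integrating out a heavy Higgs singlet at two loops:\\[.3em]
the scalar sector at dimension six}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
We integrate out the heavy Higgs boson of the singlet extension of the Standard Model, with spontaneously broken $\mathbb Z_2$ symmetry, at two loops and to dimension six. Gauge and Yukawa couplings are neglected, while all scalar couplings, Higgs mixing and all heavy--light loops are kept. The calculation uses the background-field method in a mass basis that follows the background field from point to point. We obtain the Wilson coefficients $C_{\Phi\Box}$ and $C_\Phi$, and the threshold correction to the Higgs mass parameter, in closed form. All double and single poles in the Wilson coefficients cancel against the known counterterms of the full and the effective theory. We also consider the non-decoupling term that arises at one loop when the mixing angle is $\MSb$ renormalized with Fleischer--Jegerlehner tadpoles. At $k$ loops it grows like $M_H^{2k-2}$, and we sum these leading terms to all orders. The scale choice that removes the term at one loop does not remove it at two loops.

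\tableofcontents

\section{Introduction}

Searches for heavy particles through precision measurements are commonly interpreted in the Standard Model Effective Field Theory (SMEFT)~\cite{Warsaw}. To translate bounds on its Wilson coefficients into bounds on a model, one has to integrate out the heavy fields of that model. The renormalization-group equations of the dimension-six SMEFT are now known at two loops~\cite{JMNP,Born}, and functional matching has been formulated at the same order~\cite{FPT,Guide}. Explicit two-loop matching results are still rare.

The singlet extension of the Standard Model (SESM) is the usual test case. Its one-loop matching at dimension six was obtained in the unbroken phase in Refs.~\cite{Ellis,Jiang,Haisch}. Dittmaier, Schuhmacher and Stahlhofen~\cite{DSS1} developed a one-loop functional method for mass eigenstates and applied it to the SESM at order $M_H^0$. They found that the heavy boson decouples in three renormalization schemes. It does not decouple if the mixing angle is $\MSb$ renormalized in the Fleischer--Jegerlehner tadpole scheme (FJTS)~\cite{FJ}. The same authors recently extended their one-loop calculation to order $1/M_H^2$~\cite{DSS2}.

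The closest two-loop results concern a singlet with unbroken $\mathbb Z_2$ symmetry, which does not mix with the Higgs boson. They include corrections to the Higgs self-couplings~\cite{BK,Bahl} and the matching onto the operators that define the parameters $S$ and $T$~\cite{HMS}. When the singlet has a vacuum expectation value (vev), $C_{\Phi\Box}$ arises at tree level. Its two-loop correction then involves reducible graphs, tadpoles and infrared poles up to $1/\eps^2$. To our knowledge it has not been calculated.

In this paper we carry out the complete two-loop matching at dimension six for the scalar sector of the SESM, i.e.\ for vanishing gauge and Yukawa couplings. The result is given in Eqs.~\eqref{eq:final}--\eqref{eq:RPhi}. We also extend the non-decoupling term of Ref.~\cite{DSS1} to its leading behaviour at every loop order, Eq.~\eqref{eq:resum}. This second result holds with gauge and Yukawa couplings included.

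Section~\ref{se:outline} outlines the method, and Section~\ref{se:model} introduces the model and the field basis. The bare effective Lagrangian is derived in Section~\ref{se:hard} and renormalized in Section~\ref{se:ren}. We conclude in Section~\ref{se:concl}. The appendices contain the integrals and intermediate results.

\section{Outline of the method}
\label{se:outline}

We use dimensional regularization with $D=4-2\eps$ and proceed in four steps.
\begin{enumerate}
\item \textit{Hard region.}
We rely on the following matching formula, proved at two loops in Ref.~\cite{FPT}. Take the one-particle-irreducible effective action of the full theory and keep only the region in which all loop momenta are hard~\cite{BS,Smirnov}. Eliminate the heavy field by the equation of motion (EOM) of this hard action. The result is the bare action of the effective field theory (EFT).

\item \textit{Local mass basis.}
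As in Ref.~\cite{DSS1}, the quantum fields are mass eigenstates. Here, however, we diagonalize the mass matrix at each point for the given background. Heavy--light mixing then appears as a connection $A_\mu$, which carries a derivative. It can occur at most twice in a two-derivative operator, and this keeps the two-loop calculation short.

\item \textit{Derivative expansion and equations of motion.}
We expand the two vacuum graphs to second order in derivatives (see Ref.~\cite{IIM} for an early calculation of this type). We then eliminate the heavy field and the redundant operators.

\item \textit{Renormalization.}
Bare parameters are replaced by $\MSb$ parameters on both sides of the matching. The $\ord(\eps)$ terms of the one-loop coefficients must be kept in this step~\cite{FPT}.
\end{enumerate}

\section{The singlet extension with a heavy Higgs boson}
\label{se:model}

\subsection{The model and its effective Lagrangian}

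With the parameters of Ref.~\cite{DSS1}, the potential of the doublet $\Phi$ and the singlet $\sigma$ is
\begin{equation}
V=-\mu_2^2\Phi^\dagger\Phi+\tfrac14\lambda_2(\Phi^\dagger\Phi)^2-\mu_1^2\sigma^2+\lambda_1\sigma^4+\lambda_{12}\sigma^2\Phi^\dagger\Phi .
\end{equation}
We write $\Phi^\dagger\Phi=\phi^2/2$ with a real $N$-vector $\phi$. The SESM has $N=4$, but we keep $N$ general. Up to a constant,
\begin{equation}
V=\tfrac18 g\,(\sigma^2+r\phi^2-w^2)^2+\tfrac12m^2\phi^2+\tfrac14\lambda(\phi^2)^2 ,
\end{equation}
where
\begin{equation}
g=8\lambda_1,\quad r=\frac{\lambda_{12}}{4\lambda_1},\quad
\lambda=\frac{\lambda_2}{4}-\frac{gr^2}{2},\quad
M^2\equiv gw^2=4\mu_1^2,\quad m^2=\frac{rM^2}{2}-\mu_2^2 .
\end{equation}
We take $M\to\infty$ at fixed couplings and fixed electroweak vev $v$. This is the scenario of Refs.~\cite{DSS1,DSS2}. At lowest order $M_H=M$, and the mixing angle obeys $M_H^2s_\alpha^2/v^2=gr^2$. We abbreviate
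\begin{equation}
\rb=1-r,\quad q=r\rb,\quad \ell=\frac{\lambda}{g},\quad n=N+2,\quad
\gh=\frac{g}{16\pi^2},\quad \kappa=\frac4D-1 .
\end{equation}

The $\mathrm O(N)$ symmetry allows two independent operators of dimension six. In Euclidean space,
\begin{equation}
\mathcal L_{\rm eff}=\tfrac12(\partial\phi)^2+\tfrac12m_e^2\phi^2+\tfrac14\lambda_e(\phi^2)^2+c_\Box O+c_6(\phi^2)^3,
\qquad O=(\phi\cdot\partial_\mu\phi)^2 .
\end{equation}
The Warsaw-basis coefficients of $(\Phi^\dagger\Phi)\Box(\Phi^\dagger\Phi)$ and $(\Phi^\dagger\Phi)^3$ are $C_{\Phi\Box}=-c_\Box$ and $C_\Phi=-8c_6$. We set
\begin{equation}
c_\Box=\frac{gr^2}{M^2}\,\cC,\qquad c_6=\frac{g^2r^2}{M^2}\,\cD .
\end{equation}
A non-zero $m_e^2$ changes $\cC$ and $\cD$ only at $\ord(m_e^2/M^2)$. We therefore fix $m^2$ by requiring $m_e^2=0$.

Until Section~\ref{se:ren} all parameters are bare, masses are measured in units of $M$, and fields in units of $w$. Apart from an overall factor $1/g$, the Lagrangian is then
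\begin{equation}
\mathcal L=\tfrac12(\partial\sigma)^2+\tfrac12(\partial\phi)^2+\tfrac12\chi^2+\tfrac12m^2y+\tfrac14\ell y^2,
\qquad y=\phi^2,\quad \chi=\tfrac12(\sigma^2+ry-1).
\label{eq:L}
\end{equation}
At tree level $\chi=0$ up to derivative terms, so that $\cC=1/2$ and $\cD=0$.

\subsection{Background fields and the local mass basis}

From now on $\sigma$ and $\phi$ are background fields, and $\varphi=\sqrt y$. The $N-1$ fluctuations $G$ orthogonal to $\phi$ have $m_G^2=\ell y+r\chi+m^2$. The other two have the mass matrix
\begin{equation}
\begin{pmatrix}\sigma^2+\chi& r\sigma\varphi\\ r\sigma\varphi&(r^2+3\ell)y+r\chi+m^2\end{pmatrix}.
\label{eq:mass}
\end{equation}
Its eigenvectors are $(c,s)$ for the heavy field $H$ and $(-s,c)$ for the light field $h$, with $c^2+s^2=1$. We call the eigenvalues $\omega$ and $m_h^2$. For $\chi=m^2=0$,
\begin{align}
\omega&=1-qy+3\ell r^2y^2+3\ell r^2(q+3\ell)y^3+\dots,\qquad m_h^2=1+(3\ell-q)y-\omega,\nonumber\\
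s^2&=r^2y\,\big\{1+(q+6\ell)y+[(q+3\ell)(q+9\ell)-6\ell r^2]y^2+\dots\big\}.
\end{align}
Let $p=\sigma c+r\varphi s$, $p'=r\varphi c-\sigma s$ and $E=1-\rb s^2$. The third derivatives $T$ and the fourth derivative $U$ of the potential are
\begin{align}
T_{HHH}&=3pE+6\ell\varphi s^3, & T_{HHh}&=p'E-2\rb psc+6\ell\varphi s^2c,\nonumber\\
T_{HGG}&=rp+2\ell\varphi s, & T_{Hhh}&=p(r+\rb s^2)-2\rb p'sc+6\ell\varphi sc^2,\nonumber\\
T_{hGG}&=rp'+2\ell\varphi c, & T_{hhh}&=3p'(r+\rb s^2)+6\ell\varphi c^3,\nonumber\\
U_{HHHH}&=3E^2+6\ell s^4. &&
\label{eq:coupl}
\end{align}

For the derivative terms we combine $h$ and $G$ into a vector $\eta_a$. With $t=s\phi/\varphi$, its basis vectors are $(-t_a,\ \delta_{ab}-t_at_b/(1+c))$. The derivative of the quantum field then has the components
\begin{equation}
\partial_\mu H-A_\mu\cdot\eta,\qquad D_\mu\eta+A_\mu H,\qquad
A_\mu=\partial_\mu t+\tfrac12t\,(t\cdot\partial_\mu t)+\ord(t^5).
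\end{equation}
Here $D_\mu$ contains the connection among the light fields, and $D_\mu t=cA_\mu$. The curvature of this connection does not contribute at dimension six. We now suppress the indices $H$. For $\chi=m^2=0$, the light mass matrix $\mm$ and the couplings are, to the order needed,
\begin{align}
\mm_{ab}&=\ell(y\delta_{ab}+2\phi_a\phi_b),\qquad T=3-\tfrac32q(1+2r)y,\qquad U=3-6qry,\nonumber\\
T_a&=\{-2q+[qr^2+3\ell r(4r-3)]y\}\phi_a,\qquad
U_a=\{-3q+[6\ell r^3-3q(\vartheta-qr)]y\}\phi_a,\nonumber\\
T_{ab}&=r[1+(2\ell-\tfrac12q)y]\delta_{ab}+r(q+4\ell)\phi_a\phi_b,\nonumber\\
U_{ab}&=r[1+(2\ell-q)ry]\delta_{ab}+r(q+2q\rb+4\ell r)\phi_a\phi_b,\nonumber\\
T_{abc}&=2\ell(\phi_a\delta_{bc}+\phi_b\delta_{ac}+\phi_c\delta_{ab})+\ord(\phi^3),\qquad
T_{abb}=2\ell[n-(2n+3)r^2y]\phi_a,
\label{eq:tensors}
\end{align}
where $\vartheta=(q-r^2)/2+3\ell$. Of the $\ord(\phi^3)$ part of $T_{abc}$, only the trace is needed.

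Terms that are already of two-loop order may be simplified with the tree-level EOM of the EFT. We write $\simeq$ for equality up to this EOM, total derivatives, terms of dimension eight, and multiples of $y^2$, which only redefine $\lambda_e$. With $Y=\ell y^3$ and any vector $u=(u_0+u_1y)\phi$,
\begin{align}
(\partial\phi)^2&\simeq-2r^2O, & A^2&\simeq-r^4O-r^2(q+6\ell)Y,\nonumber\\
y(\partial\phi)^2&\simeq-2O-Y, & A\cdot Du&\simeq-r(u_1+\vartheta u_0)Y,\nonumber\\
(\Box\phi)^2&\simeq\ell Y, & (Du)^2&\simeq r^2u_0^2O-u_0(2u_1-r^2u_0)Y .
\label{eq:rules}
\end{align}
The right column follows from the left one and $D_\mu t=cA_\mu$. In terms that are already quartic in $\phi$, one may set $A_\mu=r\partial_\mu\phi$ and $D_\mu=\partial_\mu$.

\section{Integrating out the heavy Higgs boson}
\label{se:hard}

\subsection{Hard propagators}

Let $P=(k^2+\omega)^{-1}$ and $L=(k^2+\mm)^{-1}$. In the hard region $L$ is expanded in $\mm$ before integration. We normalize each loop to the heavy tadpole, so that the loop-counting parameter is
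\begin{equation}
\cJ=\frac{g}{M^2}\int\frac{d^Dk}{(2\pi)^D}\frac1{k^2+M^2}.
\end{equation}
In this normalization, $\av f$ is the one-loop integral of $f(k^2)$, and $\av{f_1,f_2,f_3}$ is the two-loop vacuum integral with $k_1+k_2+k_3=0$. The same integral with a numerator $k_1\cdot k_2$ is denoted $[f_1,f_2|f_3]$. We write
\begin{equation}
\cC=\tfrac12+\cJ\cC_1+\cJ^2\cC_2,\qquad \cD=\cJ\cD_1+\cJ^2\cD_2 .
\end{equation}
Since $\cJ\propto1/\eps$, three orders in $\eps$ are needed. We use the shorthands
\begin{equation}
(p_0,p_1,p_2)\equiv p_0+p_1\eps+p_2\eps^2+\ord(\eps^3),\qquad
z=\frac{\pi^2}{6},\qquad S=\frac{4\,\mathrm{Cl}_2(\pi/3)}{9\sqrt3}=0.260434\ldots
\end{equation}

We Fourier transform the propagator $G(x,x')$ in $x-x'$ at fixed midpoint $X$. Operator products then become the usual Moyal products,
\[
f\star f'=ff'+\tfrac i2(\partial_Xf\cdot\partial_kf'-\partial_kf\cdot\partial_Xf')+\dots
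\]
The kinetic operator has the entries $k^2+\omega+A^2$, $k^2\delta_{ab}+\mm_{ab}+A_a\cdot A_b$ and $\mp2ik\cdot A_a$. Inverting it to second order in derivatives gives
\begin{align}
G_{HH}&=P+\Pi+\Theta(P,\omega),\qquad G_{ab}=L_{ab}+\Pi_{ab}+\Theta(L,\mm)_{ab},\qquad
G_{aH}=2ik\cdot N_a+\Xi_a,
\end{align}
with $N^\mu_a=(LA^\mu)_aP$ and
\begin{align}
\Pi&=P^2A^\mu\big(\tfrac4Dk^2L-1\big)A_\mu,\qquad
\Pi_{ab}=(LA^\mu)_a(LA_\mu)_b\big(\tfrac4Dk^2P-1\big),\nonumber\\
\Theta(f,\mm)&=\big(\tfrac1Dk^2f^4-\tfrac12f^3\big)D^2\mm+\tfrac12f^4(D\mm)^2,\nonumber\\
\Xi&=\tfrac2Dk^2(LP^2-L^2P)\,D\!\cdot\!A+L^2P\big(1-\tfrac2Dk^2P\big)(D_\mu\mm)A^\mu
-LP^2\big(1-\tfrac2Dk^2L\big)A\!\cdot\!\partial\omega .
\end{align}
The second-order terms have been averaged over the direction of $k$, because they only multiply terms without derivatives. Commutators of light mass matrices do not contribute at dimension six.

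\subsection{Irreducible two-loop terms}

The irreducible two-loop action consists of the figure-eight and the sunset,
\begin{equation}
\Gamma_2=\tfrac18\int_xU_{IJKL}G_{IJ}G_{KL}
-\tfrac1{12}\int_{x,x'}T_{IJK}(x)\,G_{II'}G_{JJ'}G_{KK'}\,T_{I'J'K'}(x'),
\label{eq:G2}
\end{equation}
where the indices run over all quantum fields. Integrals without a heavy propagator are scaleless and vanish.

\paragraph{No derivatives.}
With $L_i=(k^2+m_i^2)^{-1}$, Eq.~\eqref{eq:G2} gives
\begin{align}
V_2={}&\tfrac18U_{HHHH}\av P^2-\tfrac1{12}T_{HHH}^2\av{P,P,P}-\tfrac14T_{HHh}^2\av{P,P,L_h}\nonumber\\
&-\tfrac14T_{Hhh}^2\av{P,L_h,L_h}-\tfrac14(N-1)T_{HGG}^2\av{P,L_G,L_G}.
\label{eq:V2}
\end{align}
We need $V_2$ to order $y^3$ and $\partial_\chi V_2$ to order $y$, both at $\chi=m^2=0$. They follow from Eqs.~\eqref{eq:mass} and \eqref{eq:coupl}.

\paragraph{Two derivatives.}
Here we can set $\chi=m^2=0$. We expand both vertices of the sunset about the midpoint and use $x-x'\to i\partial_k$. It is convenient to define
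\[
\Delta f=\frac{\partial_k^2f}{2D},\qquad \mathsf df=f+\frac2Dk^2\frac{df}{dk^2}.
\]
The terms with two connections have both on the same line or one on each of two lines:
\begin{align}
\Gamma_{AA}={}&-\tfrac14T^2\av{\Pi,P,P}-\tfrac12T_aT_b\av{\Pi,P,L_{ab}}-\tfrac14T_{ab}T_{cd}\av{\Pi,L_{ac},L_{bd}}\nonumber\\
&-\tfrac14T_aT_b\av{\Pi_{ab},P,P}-\tfrac12T_{ab}T_{cd}\av{\Pi_{ac},L_{bd},P}-\tfrac14T_{abc}T_{def}\av{\Pi_{ad},L_{be},L_{cf}}\nonumber\\
&+\tfrac2D\big\{(TT_{ab}-T_aT_b)[N_a,N_b|P]-T_{ab}T_{cd}[N_a,N_c|L_{bd}]+T_{abc}T_d[N_a,N_b|L_{cd}]\big\}.
\label{eq:GAA}
\end{align}
In the terms with one connection, the second derivative acts on a vertex or inside the mixed propagator. With $W_a\circ W'\equiv W_aW'\,\Xi_a+(W_aD_\mu W'-W'D_\mu W_a)\,\mathsf dN^\mu_a$, they read
\begin{equation}
\Gamma_A=-\tfrac12\av{T_a\circ T,P,P}-\av{T_{ab}\circ T_c,L_{bc},P}-\tfrac12\av{T_{abc}\circ T_{de},L_{bd},L_{ce}} .
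\label{eq:GA}
\end{equation}
For the terms without $A_\mu$, consider a sunset with vertex $W$ and propagators $f_i$ with squared masses $\mm_i$. Inserting $\Theta$ and integrating by parts, we find the two-derivative part
\begin{align}
\cS[W;f_1,f_2,f_3]={}&(DW)^2\av{\Delta f_1,f_2,f_3}-2W\sum_iDW\!\cdot\!D\mm_i\,\av{f_i\Delta f_i,f_j,f_k}\nonumber\\
&+W^2\sum_i(D\mm_i)^2\av{f_i^2\Delta f_i,f_j,f_k}\nonumber\\
&+W^2\sum_{i<j}D\mm_i\!\cdot\!D\mm_j\Big[\tfrac16\av{f_i^2,f_j^2,\Delta f_k}-\tfrac13\av{f_i^3,f_j^2,f_k}-\tfrac13\av{f_i^2,f_j^3,f_k}\Big].
\end{align}
Here $\{i,j,k\}=\{1,2,3\}$, and light indices are contracted along the lines. The remaining sunset terms and the figure-eight are then
\begin{align}
\Gamma_{\cS}&=-\tfrac1{12}\cS[T;P,P,P]-\tfrac14\cS[T_a;P,P,L]-\tfrac14\cS[T_{ab};P,L,L],\label{eq:GS}\\
\Gamma_8&=\tfrac14\av P\big\{U\av{\Pi+\Theta(P,\omega)}+2U_a\av{\Xi_a}+U_{ab}\av{\Pi_{ab}}\big\}.\label{eq:G8}
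\end{align}

To evaluate Eqs.~\eqref{eq:GAA}--\eqref{eq:G8}, we insert Eq.~\eqref{eq:tensors}, expand to order $\phi^4$, and apply Eq.~\eqref{eq:rules}. The dependence of each integral on $\omega$ follows from its dimension. For example, the first term of $\Gamma_{AA}$ is
\begin{equation}
-\tfrac94\kappa\av{P^2,P,P}\big[1+q(2\eps-1-2r)y\big]A^2+\tfrac94(1+\kappa)\av{LP^2,P,P}\,A\mm A .
\end{equation}
The two integrals are taken at $\omega=1$, $\mm=0$ and equal $(1/2,-1/2,-9S/2)$ and $(0,1,1-9S)$. This term therefore adds
\[
(0,-9/8,45/16)\,r+(0,-9/16,-63/32)\,r^2+(0,9/4,-9/8)\,r^3
\]
to $\cC_2$. The integrals are given in App.~\ref{app:int}, and the results for the four classes in App.~\ref{app:parts}.

\paragraph{Four derivatives.}
The only such operator is $\frac12K_2(\Box\phi)^2$. It adds $\ell^2K_2/(2r^2)$ to $\cD_2$. We obtain $K_2$ from the self-energy of $\phi$ in App.~\ref{app:self}.

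\subsection{Equation of motion of the heavy field and reducible terms}

The reducible two-loop terms require the one-loop action for general $\chi$ and $m^2$. Expanding $\frac12\mathrm{Tr}\ln G^{-1}$ gives
\begin{equation}
\Gamma_1=\frac{\omega^{2-\eps}}{4-2\eps}-\frac{\eps(1-\eps)}{24\,\omega^{1+\eps}}(\partial\omega)^2
-\frac{\omega^{1-\eps}}2A^\mu\Big[\kappa+(1+\kappa)\Big(\frac\mm\omega+\frac{\mm^2}{\omega^2}+\dots\Big)\Big]A_\mu+\frac{K_1}2(\Box\phi)^2 .
\label{eq:G1}
\end{equation}
The coefficient $K_1$ comes from the heavy--light bubble at $y=0$. To first order in $m_G^2$,
\begin{equation}
K_1=\frac{r^2\sigma^2}{\omega^{2+\eps}}\,\frac{1+3\kappa}{3+\kappa}\Big[\kappa+3(1+2\kappa)\frac{m_G^2}{\omega}\Big].
\end{equation}

We use $\chi$ instead of $\sigma$ as the heavy background field. Its EOM is needed only without derivatives. The derivative terms of $\chi$ are of order $\partial^2\phi^2$, and by stationarity they change the action only at order $\partial^4\phi^4$. Let $V_1$ be the first term of Eq.~\eqref{eq:G1}. From Eq.~\eqref{eq:mass},
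\begin{equation}
\cT\equiv\partial_\chi V_1=\frac{\omega^{1-\eps}}2\Big[3-(3-r)s^2+\frac{2r^2y}{\omega-m_h^2}\Big],\qquad
\partial_{m^2}V_1=\frac{\omega^{1-\eps}}{2}s^2 .
\end{equation}
The condition $m_e^2=0$ gives $m^2=q\cJ+\ord(\cJ^2)$. The solution of the EOM and the resulting potential are
\begin{align}
\chi&=-\cJ\cT+\cJ^2\big(\cT\partial_\chi\cT-q\,\partial_{m^2}\cT-\partial_\chi V_2\big),\label{eq:chi}\\
V_{\rm eff}&=\tfrac12m^2y+\tfrac14\ell y^2+\cJ V_1+\cJ^2\big(V_2-\tfrac12\cT^2+q\,\partial_{m^2}V_1\big),\label{eq:Veff}
\end{align}
where $V_1$, $V_2$, $\cT$ and their derivatives are evaluated at $\chi=m^2=0$.

We insert Eq.~\eqref{eq:chi} into $\frac12(\partial\sigma)^2=(r\partial y-2\partial\chi)^2/(8\sigma^2)$ and into the derivative terms of $\Gamma_1$. The Lagrangian then takes the form
\begin{equation}
\tfrac12(Z+Z'y)(\partial\phi)^2+Z''O+\tfrac12K(\Box\phi)^2+a_2y^2+a_3y^3 .
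\end{equation}
After rescaling $\phi$ and removing the redundant operators, we have
\begin{equation}
\ell_e\equiv\frac{\lambda_e}{g}=\frac{4a_2}{Z^2},\qquad
r^2\cC=\frac{Z''-Z'}{Z^2},\qquad
r^2\cD=\frac{a_3}{Z^3}-\frac{Z'\ell_e}{2Z^2}+\frac{K\ell_e^2}{2Z}.
\label{eq:reduce}
\end{equation}
These relations hold at any loop order, since the second-order effects of the field redefinition have dimension eight. At one loop they give
\begin{align}
\ell_e&=\ell+\cJ\,[(6+2\kappa)\ell r^2+(1-\eps)q^2],\nonumber\\
\cC_1&=(-3/2,17/6,1/6)+(2,-19/6,-1/12)\,r+(1,7/12,1/24)\,r^2,\nonumber\\
\cD_1&=(0,1/12,-1/12)\,r\rb^3+(0,3/2,1/4)\,\ell q+(5,11/6,37/36)\,\ell^2 .
\label{eq:oneloop}
\end{align}

At two loops, $V_2$ enters $\cD_2$ through its $y^3$ term. It enters $\cC_2$ through Eq.~\eqref{eq:chi}, as the term $(1+\frac2r\partial_y)\partial_\chi V_2$ at $y=0$. We call ``reducible'' all terms of Eq.~\eqref{eq:reduce} that are products of two one-loop quantities. The coefficients $\cC_2$ and $\cD_2$ are the sums of the first three columns of Tables~\ref{tab:C} and \ref{tab:D}.

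\begin{table}[t]
\centering
\resizebox{\textwidth}{!}{$\begin{array}{c|llll}
\hline
&\text{derivative terms}&V_2&\text{reducible}&\text{counterterms}\\ \hline
1&(0,-13/16,105/32+9S/4)&(-63/8,279/8,-18+405S/8)&(27/4,-33,57/2)&(9/8,-17/16,4)\\
r&(0,5/6,-3/4+9S/2)&(9/2,-15,57/2-81S/2)&(-9,127/4,-281/8)&(9/2,-211/12,-133/24)\\
r^2&(-9/4,-19/8,-121/16+477S/8-19z/4)&(3,-22,-12+81S/4+3z/2)&(7/4,35/6,17/2)&(-5/2,445/24,-23/16)\\
r^3&(3/2,9/4,33/8-405S/4+21z/2)&(9/2,-5/2,5-81S-3z)&(1/2,25/12,-17/8)&(-13/2,-11/6,3)\\
r^4&(3/2,5/3,5/2+99S/4-6z)&(3,1,0)&(-3,1/12,3/2)&(-3/2,-11/4,-17/24)\\
nr^2&(0,-1/48,3/32)&(-5/8,21/8,-1-5z/4)&0&(5/8,-125/48,4/3)\\
nr^3&(0,-1/12,1/8)&(5/4,-15/4,5/2+5z/2)&0&(-5/4,23/6,-37/24)\\
nr^4&(0,1/6,-1/4)&(-1/4,5/4,-1-z/2)&0&(1/4,-17/12,13/48)\\
n\ell r&(0,-1/6,-7/12)&(1,0,-5+2z)&0&(-1,1/6,1/12)\\
n\ell r^2&(0,2/3,5/6)&(-2,2,4-4z)&0&(2,-8/3,5/12)\\
n\ell^2&(0,-7/4,-53/24)&0&0&(0,7/4,0)\\ \hline
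\end{array}$}
\caption{Two-loop contributions to $\cC$, in units of $\gh^2/\eps^2$. Each row multiplies the monomial on the left. The last column is derived in Section~\ref{se:ren}.}
\label{tab:C}
\end{table}

\begin{table}[t]
\centering
\resizebox{\textwidth}{!}{$\begin{array}{c|llll}
\hline
&\text{derivative terms, including }K_2&V_2&\text{reducible}&\text{counterterms}\\ \hline
r\rb^3&0&(0,1,-9/4)&(0,-3/4,9/4)&(0,-1/4,3/8)\\
r^2\rb^3&0&(0,2,-11/4)&(0,-3/4,3/2)&(0,-5/4,5/4)\\
q^3&0&(0,11/6,1/12)&(0,0,5/8)&(0,-11/6,0)\\
nq^3&0&(0,1/12,-1/6)&0&(0,-1/12,1/8)\\
\ell q&(0,0,-13/8)&(0,-39/4,-45/4)&(0,9/2,57/4)&(0,21/4,-3/8)\\
\ell qr&(0,2,9/2)&(9,21,18-729S/4+9z/2)&(1,-59/6,-103/36)&(-10,-79/6,61/36)\\
\ell qr^2&(-1/4,-1/8,47/16+81S/8-5z/4)&(-6,24,3+162S-9z)&(-15/4,-169/24,457/144)&(10,-101/6,-169/36)\\
n\ell qr&0&(0,-1/4,-1/4)&0&(0,1/4,-1/4)\\
n\ell qr^2&(0,0,1/8)&(0,1,-1/2)&0&(0,-1,7/8)\\
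\ell^2&(-9/2,-50/3,-47/2+243S/4)&(-81/2,-3/2,-491/4+2187S/4)&(30,67/2,173/12)&(15,-46/3,25/6)\\
\ell^2r&(19/4,33/4,35/36-567S/4+31z/2)&(99/4,-147/2,211-3645S/4+27z/2)&(-19/2,-49/12,-167/72)&(-20,208/3,38/9)\\
\ell^2r^2&(19/2,281/12,3101/72-55z/3)&(153/2,57,-145/2-9z)&(-16,133/12,361/36)&(-70,-183/2,-1049/36)\\
n\ell^2r&(0,0,1/2)&(0,3/2,11/2)&0&(0,-3/2,-1/4)\\
n\ell^2r^2&(0,-1/4,-23/12)&(0,-21/4,-49/4)&0&(0,11/2,17/12)\\
\ell^3&(0,7/2,125/12)&(-60,16,100-120z)&0&(60,-39/2,74/3)\\
n\ell^3&(1/2,7/3,175/36+z)&(2,29/3,53/3+4z)&0&(-5/2,-12,-37/36)\\ \hline
\end{array}$}
\caption{As Table~\ref{tab:C}, but for $\cD$.}
\label{tab:D}
\end{table}

\section{Renormalization}
\label{se:ren}

\subsection{Renormalization of the SESM}

Bare parameters now carry a subscript 0. In the $\MSb$ scheme, any parameter $X$ with $dX/d\ln\mu=\beta_X^{(1)}+\beta_X^{(2)}+\dots$ obeys
\begin{equation}
X_0=X+\frac{\beta_X^{(1)}}{2\eps}+\frac1{8\eps^2}\sum_{X'}\beta^{(1)}_{X'}\frac{\partial\beta_X^{(1)}}{\partial X'}+\frac{\beta_X^{(2)}}{4\eps}+\dots
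\label{eq:bare}
\end{equation}
For a renormalizable theory of real scalars $\phi_I$, the running of the potential is~\cite{MV}
\begin{equation}
\beta_V=\frac{V_{IJ}V_{IJ}}{2(16\pi^2)}+\frac{V_{IKLM}V_{JKLM}\phi_IV_J-6V_{IJ}V_{IKL}V_{JKL}}{12(16\pi^2)^2},
\end{equation}
where subscripts denote derivatives. For our potential this gives
\begin{align}
\beta^{(1)}_{\ln g}&=\gh(9+Nr^2), & \beta^{(1)}_{\ln(gr)}&=\gh(3+4r+nr^2+2n\ell),\nonumber\\
\beta^{(1)}_{\ln M^2}&=\gh(3+Nr^2-2Nrm^2/M^2), & \beta^{(1)}_\lambda&=g\gh\,[2(n+6)\ell^2+12\ell r^2+2q^2],\nonumber\\
\beta^{(1)}_{m^2}&=-2\gh qM^2+\ord(\gh m^2). &&
\end{align}
At two loops we need only the combination that appears in the tree-level coefficient,
\begin{equation}
\beta^{(2)}_{\ln(gr^2/M^2)}=\gh^2\big[\tfrac{87}2-36r+(\tfrac92n-26)r^2-6(n+2)r^3-5nr^4-4n\ell(6r+5r^2+5\ell)\big].
\end{equation}

We match at the scale
\begin{equation}
\mu_0^2=M^2(\mu_0)/\mathrm e,
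\end{equation}
where $\mathrm e$ is Euler's number. At this scale $\cJ=-\gh_0(M_0^2/M^2)^{-\eps}/\eps$. We have dropped a factor $1+\ord(\eps^2)$, which can be absorbed into the definition of $\mu$ without changing renormalized quantities. The one-loop value $m_0^2=q\cJ M^2$ is then a pure counterterm, so that the renormalized $m^2$ is of two-loop order.

\subsection{Renormalization of the EFT}

The two-loop running of the $\mathrm O(N)$ EFT was computed in Ref.~\cite{JMNP}. In our basis, with $\hat\lambda=\lambda_e/(16\pi^2)$ and $m_e^2=0$, it reads
\begin{align}
\beta_{c_\Box}&=(4n\hat\lambda-34n\hat\lambda^2)\,c_\Box,\qquad\qquad \beta^{(1)}_{\lambda_e}=2(n+6)\hat\lambda\lambda_e,\nonumber\\
\beta_{c_6}&=\big[6(n+12)\hat\lambda-42(7n+40)\hat\lambda^2\big]c_6+\big[-20\hat\lambda+\tfrac43(61n+381)\hat\lambda^2\big]\lambda_ec_\Box .
\label{eq:RGE}
\end{align}
The counterterms~\eqref{eq:bare} of the EFT depend on its renormalized parameters. These are needed through $\ord(\eps)$ at one loop. From Eq.~\eqref{eq:oneloop},
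\begin{align}
\lambda_e&=\lambda+g\gh\,[q^2-(1+\eps/2)\ell r^2],\nonumber\\
\cC&=\tfrac12-\frac{\gh}{\eps}\big(\cC_1-\cC_1|_{\eps=0}\big),\qquad
\cD=-\frac{\gh}{\eps}\big(\cD_1-\cD_1|_{\eps=0}\big),
\end{align}
where $\cC$ and $\cD$ now denote renormalized coefficients. We insert Eq.~\eqref{eq:bare} on both sides of the bare matching relations and solve for $\cC$ and $\cD$. The two-loop terms generated in this step form the last columns of Tables~\ref{tab:C} and \ref{tab:D}.

\subsection{Final form of the effective Lagrangian}

In each of the 27 rows of the two tables, the first entries and the second entries sum to zero. All double and single poles therefore cancel. The third entries give
\begin{equation}
C_{\Phi\Box}(\mu_0)=-\frac{\lambda_{12}^2}{4\lambda_1M^2}\big(1+\gh R^\Box_1+\gh^2R^\Box_2\big),\qquad
C_\Phi(\mu_0)=-\frac{32\lambda_{12}^2}{M^2}\big(\gh R^\Phi_1+\gh^2R_2^\Phi\big),
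\label{eq:final}
\end{equation}
with
\begin{align}
R_1^\Box={}&-\tfrac{17}3+\tfrac{19}3r-\tfrac76r^2,\nonumber\\
R_2^\Box={}&\tfrac{569}{16}+\tfrac{423}4S-\big(\tfrac{155}6+72S\big)r
+\big[-25+\tfrac{639}4S-\tfrac{13}2z+n\big(\tfrac{41}{48}-\tfrac52z\big)\big]r^2\nonumber\\
&+\big[20-\tfrac{729}2S+15z+n\big(\tfrac{13}6+5z\big)\big]r^3
+\big[\tfrac{79}{12}+\tfrac{99}2S-12z-n\big(\tfrac{47}{24}+z\big)\big]r^4\nonumber\\
&+n\ell\big[(4z-11)r+\big(\tfrac{21}2-8z\big)r^2-\tfrac{53}{12}\ell\big],
\label{eq:RBox}
\end{align}
and
\begin{align}
R_1^\Phi={}&-\tfrac1{12}r\rb^3-\tfrac32\ell q-\tfrac{11}6\ell^2,\nonumber\\
R_2^\Phi={}&r\rb^3\big[\tfrac38+\tfrac1{24}(17-n)r^2\big]+\ell^3\big[\tfrac{1621}{12}-120z+n\big(\tfrac{43}2+5z\big)\big]\nonumber\\
&+\ell q\big[1+\big(\tfrac{64}3-\tfrac n2-\tfrac{729}4S+\tfrac92z\big)r+\big(\tfrac{53}{12}+\tfrac n2+\tfrac{1377}8S-\tfrac{41}4z\big)r^2\big]\nonumber\\
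&+\ell^2\big[-\tfrac{383}3+\tfrac{1215}2S+\big(\tfrac{1711}8+\tfrac{23}4n-1053S+29z\big)r-\big(\tfrac{1165}{24}+\tfrac{51}4n+\tfrac{82}3z\big)r^2\big].
\label{eq:RPhi}
\end{align}
All parameters are $\MSb$ parameters at $\mu_0$, and Eq.~\eqref{eq:RGE} evolves the coefficients to other scales. For the SESM, $n=6$ and
\begin{equation}
R_2^\Box\approx63.1-44.6r-13.6r^2+12.1r^3-21.9r^4-\ell\,(26.5r+16.0r^2+26.5\ell).
\end{equation}
For small $r$ and $\ell$, the two-loop correction is thus about $-0.56\lambda_1$ times the one-loop correction.

The calculation was done by hand. Besides the cancellation of the poles, it passes the following checks.
\begin{itemize}
\item At $\mu=M$ the one-loop terms become $R_1^\Box+3-4r-2r^2$ and $R_1^\Phi-5\ell^2$. They agree with the scalar parts of Eqs.~(3.9) and (3.11) of Ref.~\cite{Haisch}. The couplings $(A,\kappa,\mu,\lambda_\phi,\lambda)$ of that paper equal $(grw,gr,3gw,3g,2\lambda)$.
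\item The coefficient of $(\partial\phi)^2$ in Eqs.~\eqref{eq:GAA}--\eqref{eq:G8} agrees with the independent calculation of App.~\ref{app:self}, including its finite part.
\item For $r=1$ and $\ell=0$ the model has an $\mathrm O(N+1)$ symmetry and the light fields are Goldstone bosons. Accordingly, $C_\Phi$ vanishes there.
\end{itemize}
The pole cancellation does not test the finite terms, and the other checks test only a part of them.

The term linear in $y$ in Eq.~\eqref{eq:Veff} gives the threshold correction to the mass parameter. Its two-loop coefficient is
\begin{align}
&q\big[(-3/4,-3/2,-9/4+81S/4)+(-5/4,-5/4,-5/2+81S/4)\,r+(1/4,-3/4,-1+3z/2)\,r^2\nonumber\\
&\qquad+(-1/4,0,-1/4-z/2)\,nr^2\big]+(1/4,3/4,1+z/2)\,n\ell r^2 .
\end{align}
At $\mu_0$ the counterterms add only poles. Hence $m_e^2=m^2[1+\ord(\gh)]+\gh^2\tau M^2$, with
\begin{equation}
\tau=q\big\{-\tfrac92+\tfrac{81}2S+\big(\tfrac{81}2S-5\big)r+\big[3z-2-n\big(\tfrac12+z\big)\big]r^2\big\}+(2+z)\,n\ell r^2 .
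\label{eq:tau}
\end{equation}

\subsection{Non-decoupling in the $\MSb$/FJTS scheme beyond one loop}

In terms of the $\MSb$ Lagrangian parameters, the coefficients~\eqref{eq:final} vanish like $1/M^2$. We now trade one parameter for the $\MSb$/FJTS mixing angle $\bar s_\alpha$. This is the tree-level mixing angle evaluated with $\MSb$ parameters, which we take as its definition at all orders. The tree-level minimum lies at $\phi^2=-m^2/\lambda$, so Eq.~\eqref{eq:mass} gives
\begin{equation}
M^2\bar s_\alpha^2=-x\,\frac{m^2}{\lambda}\,\big[1+\ord(m^2/M^2)\big],\qquad x\equiv gr^2 .
\label{eq:sbar}
\end{equation}
The physical vev, however, is determined by $m_e^2$ and not by $m^2$. At a general scale $\mu$, the potential $V_1$ gives
\begin{equation}
m_e^2=m^2+\frac{(2\lambda_{12}-x)M^2}{16\pi^2}\Big(1+\ln\frac{\mu^2}{M^2}\Big)+\dots
\label{eq:me}
\end{equation}
Gauge and Yukawa couplings do not enter this one-loop term. We define
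\begin{equation}
\bar x=\frac{M_H^2\bar s_\alpha^2}{v^2},\qquad
\xi=\frac{M_H^2}{8\pi^2M_h^2}\Big(1+\ln\frac{\mu^2}{M_H^2}\Big).
\end{equation}

By the large-mass expansion~\cite{Smirnov}, the physical quantities $M_H^2$, $M_h^2$ and $v^2$ equal $M^2$, $-2m_e^2$ and $-m_e^2/\lambda$ up to relative corrections that grow at most logarithmically with $M_H$. The same holds for the relation $C_{\Phi\Box}=-x/(2M^2)$. The highest power of $M_H/M_h$ at each loop order is therefore obtained by sending the loop-counting parameter to zero at fixed $\xi$. In this limit $m^2/M^2\to0$, and the higher-order terms in Eq.~\eqref{eq:me} drop out. Equations~\eqref{eq:sbar} and \eqref{eq:me} then reduce to
\begin{equation}
\bar x=x\,[1+\xi(2\lambda_{12}-x)] .
\label{eq:quad}
\end{equation}
The root with $x=\bar x$ at $\xi=0$ gives the sum of the leading terms,
\begin{align}
C_{\Phi\Box}\big|_{\MSb/\rm FJTS}
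&=-\frac{\bar s_\alpha^2/v^2}{1+2\lambda_{12}\xi+\sqrt{(1+2\lambda_{12}\xi)^2-4\bar x\xi}}\nonumber\\
&=-\frac{\bar s_\alpha^2}{2v^2}\sum_{k=0}^\infty\xi^k\sum_{j=0}^k\frac1{j+1}\binom{2j}{j}\binom{k+j}{2j}\bar x^j(-2\lambda_{12})^{k-j}.
\label{eq:resum}
\end{align}
The second line follows from the generating function of the Catalan numbers.

The term $k=1$ is the non-decoupling coefficient of Ref.~\cite{DSS1}. The two-loop term is $-\bar s_\alpha^2\xi^2(\bar x-\lambda_{12})(\bar x-2\lambda_{12})/v^2$. Since $\bar s_\alpha^2\sim M_H^{-2}$, the $k$-loop term grows like $M_H^{2k-2}$, up to logarithms. For $\bar x>0$ and $\bar x\neq2\lambda_{12}$, the branch points of the square root limit the convergence of the series to
\begin{equation}
|\xi|\le\big|\sqrt{\bar x}+\sqrt{\bar x-2\lambda_{12}}\big|^{-2}.
\end{equation}
At fixed couplings and fixed $\mu/M_H\ne\mathrm e^{-1/2}$, the series of leading terms therefore diverges above a finite value of $M_H$. The large terms stem entirely from expanding the solution of Eq.~\eqref{eq:quad}. This explains the poor perturbative behaviour of the scheme for heavy Higgs bosons noted in Refs.~\cite{DSS1,DR}.

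At $\mu=\mu_0$ the one-loop term vanishes, and the leading threshold correction is Eq.~\eqref{eq:tau}. Equation~\eqref{eq:quad} is then replaced by $\bar x=x(1+2\gh^2\tau M_H^2/M_h^2)$. Through two loops in the scalar sector, we obtain
\begin{equation}
C_{\Phi\Box}(\mu_0)\big|_{\MSb/\rm FJTS}=\gh^2\tau\,\frac{M_H^2\bar s_\alpha^2}{M_h^2v^2}+\ord(M_H^{-2}).
\end{equation}
For generic couplings, the scale at which the heavy boson decouples at one loop thus leaves a term of order $M_H^0$ at two loops.

\section{Conclusion}
\label{se:concl}

We have matched the scalar sector of the SESM onto the dimension-six SMEFT at two loops, including Higgs mixing and all heavy--light loops. In the local mass basis the calculation reduces to a few vacuum integrals. The coefficients $C_{\Phi\Box}$ and $C_\Phi$ are polynomials in the coupling ratios $r$ and $\ell$, and involve only the constants $\pi^2$ and $\mathrm{Cl}_2(\pi/3)/\sqrt3$. Their poles are those required by the two-loop running of the SESM and of the SMEFT.

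The non-decoupling found at one loop in the $\MSb$/FJTS scheme is the first term of a series that grows by a factor $M_H^2/M_h^2$ with each loop. We have summed the leading terms of this series and determined its radius of convergence.

Two-loop terms with gauge or Yukawa couplings are not included in our Wilson coefficients. Their calculation, and the two-loop conversion to an on-shell mass and mixing angle, remain open.

\appendix
\section{Vacuum integrals}
\label{app:int}

In the appendices $\omega=1$ and $\mm=0$. Products of propagators and numerators are reduced with $LP=L-P$, $k^2P=1-P$ and $2k_1\cdot k_2=k_3^2-k_1^2-k_2^2$. With $\nu=D/2$ and $\gamma=\Gamma(1-\nu)$, the standard formulae~\cite{Smirnov,DT} read
\begin{align}
\av{P^aL^b}&=\frac{\Gamma(\nu-b)\Gamma(a+b-\nu)}{\gamma\,\Gamma(a)\Gamma(\nu)},\nonumber\\
\av{P^a,L^b,L^c}&=\frac{\Gamma(\nu-b)\Gamma(\nu-c)\Gamma(b+c-\nu)\Gamma(a+b+c-D)}{\gamma^2\,\Gamma(a)\Gamma(b)\Gamma(c)\Gamma(\nu)},\nonumber\\
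\av{P^a,P^b,L^c}&=\frac{\Gamma(a+c-\nu)\Gamma(b+c-\nu)\Gamma(\nu-c)\Gamma(a+b+c-D)}{\gamma^2\,\Gamma(a)\Gamma(b)\Gamma(\nu)\Gamma(a+b+2c-D)} .
\end{align}
For $I_{abc}=\av{P^a,P^b,P^c}$, the master integral is~\cite{DT}
\begin{equation}
I_{111}=(-3/2,-3/2,-3+27S/2).
\end{equation}
Dimensional analysis and the integration-by-parts identity
\begin{equation}
(D-2a-c)I_{abc}+2aI_{a+1,b,c}+c\,(I_{a,b,c+1}-I_{a-1,b,c+1}+I_{a,b-1,c+1})=0
\end{equation}
then give
\begin{align}
I_{211}&=(1/2,-1/2,-9S/2), & I_{311}&=(0,1/2,-1/2-3S), & I_{221}&=(0,0,3S),\nonumber\\
I_{411}&=(0,1/6,1/18-S), & I_{511}&=(0,1/12,13/108-2S/3), & I_{321}&=(0,0,1/6),
\end{align}
and $I_{222}=3I_{322}=(0,0,3S-2/3)$.

\section{Self-energy of the light field}
\label{app:self}

Here we use the original field basis at $\phi=0$ and $\sigma=1$. Let $B_{ff'}(k)$ be the one-loop bubble with propagators $f$ and $f'$. The one-loop self-energies of $\sigma$ and $\phi$ are
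\begin{equation}
\Sigma_\sigma=\tfrac32-\tfrac92B_{PP}-\tfrac12Nr^2B_{LL},\qquad \Sigma_\phi=\tfrac12r-r^2B_{PL}.
\end{equation}
The momentum-dependent part of the irreducible two-loop self-energy of $\phi$ is
\begin{align}
\frac{\Sigma_2(p)}{r^2}={}&rB_{PL}(p)^2+\int_kL(k+p)\big\{P^2\Sigma_\sigma+P\,[3B_{PP}+n(2\ell+r^2)B_{LL}]-\tfrac12B_{PP}\big\}\nonumber\\
&+\int_kP(k+p)\big\{L^2\Sigma_\phi+2rLB_{PL}\big\}-3rM_1-r^2M_2,
\end{align}
where the functions in braces depend on $k$, and
\begin{align}
M_1&=\int_{k,k'}P(k)L(k+p)\,P(k')L(k'+p)\,P(k-k'),\nonumber\\
M_2&=\int_{k,k'}P(k)L(k+p)\,L(k')P(k'+p)\,L(k-k').
\end{align}
After averaging over the direction of $p$, the $p^2$ coefficient of $f(k+p)\tilde f(k'+p)$ is $\tilde f\Delta f+f\Delta\tilde f+\frac4Dk\cdot k'f'\tilde f'$. The $p^4$ coefficient is
\begin{align}
&\frac{D\,(\tilde f\Delta^2f+f\Delta^2\tilde f)}{2(D+2)}+\Delta f\,\Delta\tilde f
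+\frac{4k\cdot k'}{D+2}\big[f'(\Delta\tilde f)'+(\Delta f)'\tilde f'\big]\nonumber\\
&\qquad+\frac{8}{D(D+2)}\Big[(k\cdot k')^2-\frac{k^2k'^2}{D}\Big]f''\tilde f'' .
\end{align}
Primes on functions denote derivatives with respect to the squared momentum. This gives
\begin{align}
M_1&=M_1(0)+(0,0,-3/2+3z/2-27S/4)\,p^2+(0,0,47/18-4z/3)\,p^4+\dots,\nonumber\\
M_2&=M_2(0)+(0,1/4,7/8-z)\,p^2+(0,-1/6,-10/9+2z/3)\,p^4+\dots
\end{align}
Writing $\Sigma_2=\text{const}+Z_2p^2+K_2p^4+\dots$, we find
\begin{align}
Z_2/r^2={}&(0,13/8,43/16)+(-1/2,-11/4,1/8+81S/4-5z/2)\,r+(-1,-2,-6+3z)\,r^2\nonumber\\
&+(0,-1/8,1/16)\,nr^2+(0,-1/2,-3/4)\,n\ell,\nonumber\\
K_2/r^2={}&(0,-3/2,-101/36)+(1/2,11/6,-35/18+2z)\,r+(1,8/3,37/3-17z/3)\,r^2\nonumber\\
&+(0,0,-1/12)\,nr^2+(0,1/6,17/36)\,n\ell .
\end{align}
The coefficient of $(\partial\phi)^2$ in $\Gamma_{AA}+\Gamma_A+\Gamma_\cS+\Gamma_8$ equals $Z_2/2$, as it must.

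\section{The two-derivative terms}
\label{app:parts}

The contributions of Eqs.~\eqref{eq:GAA}, \eqref{eq:GA}, \eqref{eq:GS} and \eqref{eq:G8} to $\cC_2$ are
{\small
\begin{align*}
\cC_{AA}={}&(0,-9/8,45/16)\,r+(-1,-1/16,-223/32+243S/8+5z/4)\,r^2\\
&+(0,5/4,23/8-81S/4-3z/2)\,r^3+(3/2,1,3-81S/4)\,r^4\\
&+n\big[(0,-1/8,5/16)\,r^3+(0,3/16,-11/32)\,r^4+(0,1/2,1/4)\,\ell r^2-(1/2,3/4,11/8+z)\,\ell^2\big],\\
\cC_A={}&\rb^2\big[(0,3/2,9/4)\,r+(0,1,-5/2+54S-6z)\,r^2\big]\\
&+n\big[(0,-1/2,-3/4)\,\ell q+(1,-3/2,-15/4+2z)\,\ell^2\big],\\
\cC_\cS={}&\rb^2\big[(0,-9/16,73/32+9S/4)+(0,-11/12,-11/8+9S)\,r+(0,-1/3,2-9S)\,r^2\big]\\
&+n\big[(0,-1/48,3/32)\,q^2+(0,1/3,1/6)\,\ell q+(-1/2,1/2,35/12-z)\,\ell^2\big],\\
\cC_8={}&(0,-1/4,1)+(0,1/4,1/8)\,r+(-5/4,-5/4,-5/8)\,r^2+(3/2,7/4,-5/8)\,r^3 .
\end{align*}}%
Their contributions to $\cD_2$ are
{\small
\begin{align*}
\cD_{AA}={}&\ell q\big[(0,0,9/8)+(0,-5/8,29/16)\,r+(0,-1/8,-35/16+n/8+81S/8+3z/4)\,r^2\big]\\
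&+\ell^2\big[(0,9/8,-81/16+81S/4)+(0,5,14-405S/4-5z/2)\,r+(13/2,1/2,4+9z/2)\,r^2\big]\\
&+(0,3/8,-7/16)\,n\ell^2r^2+(1,3/2,11/4+2z)\,\ell^3,\\
\cD_A={}&\ell q\big[(0,0,-3/2)+(0,1,0)\,r+(0,5/4,39/8-2z)\,r^2\big]\\
&+\ell^2\big[(-3,-69/8,-279/16+81S/2)+(1,-43/4,-21/8+n/2-81S/2+17z)\,r\big]\\
&+\ell^2r^2\big[(2,22,24-20z)+(0,-5/8,-23/16)\,n\big]\\
&+\ell^3\big[(-2,3,27/2-4z)+(1/2,9/4,37/8+z)\,n\big],\\
\cD_\cS={}&\ell q\big[(0,0,-1/2)+(0,3/8,-3/16)\,r+(0,-3/8,11/16)\,r^2\big]+(1,-1,-35/6+2z)\,\ell^3\\
&+\ell^2\big[(0,-29/12,407/72)+(0,55/12,-985/72)\,r+(0,-13/6,289/36)\,r^2\big],\\
\cD_8={}&\ell q\big[(0,0,-3/4)+(0,5/4,23/8)\,r-(1/4,7/8,7/16)\,r^2\big]\\
&+\ell^2\big[(-3/2,-6,-21/4)+(7/2,17/2,17/4)\,r+(1/2,7/4,7/8)\,r^2\big].
\end{align*}}%
The first sum is the first column of Table~\ref{tab:C}. The second sum, together with $\ell^2K_2/(2r^2)$, is the first column of Table~\ref{tab:D}.

\end{document}
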